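\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title{Tangent elliptic curves and area minimizers in a K3 surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cJ}{\mathcal J}
\DeclareMathOperator{\area}{area}

\begin{document}

\maketitle

\section{\bf Introduction}

By Wirtinger's inequality, a holomorphic curve in a K\"ahler surface has least area in its homology class. A hyperk\"ahler metric is K\"ahler for a whole two-sphere $\cJ$ of complex structures, so it has a large supply of such minimizers, and one may ask whether it has any others. In a flat four-torus it does not, by a theorem of Micallef [M]. In a K3 surface every integral class is represented by a sum of curves, each holomorphic for some member of $\cJ$. Nevertheless Micallef and Wolfson [MW, Theorem 3.3] found a hyperk\"ahler metric and a class $\alpha_1-\alpha_2$, of square $-4$, for which no area minimizer is a sum of this kind.

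Their proof shrinks a $(-2)$-curve to a point and applies Kobayashi's theorem [K] on the convergence of the Ricci flat metrics to an orbifold metric. At the orbifold point two curves meet non-orthogonally, and the angle criterion [L], [Mo] supplies a neck that saves area. Later, Foscolo [F, Theorem 7.1] and Zhu [Z] obtained strictly stable non-holomorphic minimal spheres in K3 surfaces by gluing in the Atiyah--Hitchin manifold. Those statements concern stability rather than least area, and they too depend on a description of degenerating metrics. See [FT] for a recent account of the subject and [LSVY] for related work in physics.

In this paper we prove the theorem of Micallef and Wolfson using nothing about the Ricci flat metric beyond the cohomology classes of its K\"ahler forms. We take a K3 surface with two elliptic pencils. Some member $A$ of the first is \emph{tangent} to some member $B$ of the second. Whatever the metric, the cycle $B-A$ is then not a minimizer, since two discs of area comparable to $r^2$ can be traded for an annulus of area $O(r^3)$. A short computation in the K3 lattice shows that, for suitable periods, no sum of holomorphic curves in this class has less area than $B-A$. Orbifold metrics, convergence theorems and the angle criterion play no part. The argument applies to $\alpha_1-\alpha_2$ and equally to every primitive class of square at most $-4$, and this bound is sharp. The plan of comparing one explicit surface with all sums of holomorphic curves, by way of the adjunction formula, is taken from [MW].

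The proof is complete at the end of Section 3, and Section 4 explains where it comes from. Our metrics differ from those of [MW]. So that their theorem is also covered in its literal form, Section 5 treats their family of metrics. Kobayashi's theorem is used there and only there, and a ruled annulus takes the place of the angle criterion.

\section{\bf Preliminaries}

We collect the standard facts about K3 surfaces that are needed. They can be found in [BPV] and [H]. The K3 lattice is
$$L=-E_8\oplus -E_8\oplus H\oplus H\oplus H,$$
and $\xi_j,\eta_j$ denotes the basis of the $j$-th copy of $H$ with $\xi_j^2=\eta_j^2=0$ and $\xi_j\cdot\eta_j=1$. A marking of a K3 surface $X$ identifies $H^2(X,\Z)$, and hence $H_2(X,\Z)$, with $L$. As in [MW], $\alpha_0$ is the simple root at the trivalent node of the first $-E_8$, and $\alpha_1,\alpha_2,\alpha_3$ are its neighbors. Thus $\alpha_1-\alpha_2$ is primitive and has square $-4$.

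\begin{thm}[{[BPV, Theorem I.2.9]}]\label{thm:orbit}
Two primitive vectors of $L$ with the same square differ by an isometry of $L$.
\end{thm}

\begin{thm}[{Surjectivity of the period map, [H, Chapter 7]}]\label{thm:surj}
Every positive definite two-plane $\Pi\subset L\otimes\R$ is spanned by the real and imaginary parts of the holomorphic two-form of some marked K3 surface. The Picard lattice of this surface is $L\cap\Pi^\perp$.
\end{thm}

\begin{thm}[{[H, Chapter 8], [Y]}]\label{thm:cone}
The K\"ahler classes of that surface are the classes in one of the two components of $\{\omega\in\Pi^\perp:\omega^2>0\}$ that are positive on all smooth rational curves. Each of them contains the K\"ahler form of a unique hyperk\"ahler metric.
\end{thm}

\begin{thm}[{[H, Chapter 2, Proposition 3.10]}]\label{thm:pencil}
Let $a$ be a primitive nef class with $a^2=0$ in the Picard lattice of a projective K3 surface $X$. Then the effective divisors of class $a$ are the fibers of a holomorphic map $X\to\CP^1$ whose general fiber is a smooth curve of genus one.
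\end{thm}

Let $g$ be the hyperk\"ahler metric with K\"ahler class $\omega$, and let $\cJ$ be its sphere of complex structures. The K\"ahler classes $\omega_J$, $J\in\cJ$, are the vectors of square $\omega^2$ in $\R\omega\oplus\Pi$. Write $\delta_\Pi$ for the orthogonal projection of $\delta$ to $\Pi$, and define a seminorm by
\begin{equation}\label{eq:norm}
\|\delta\|=\max_{J\in\cJ}\,\omega_J\cdot\delta
=\sqrt{(\omega\cdot\delta)^2+\omega^2\,\delta_\Pi^2}.
\end{equation}
By Wirtinger's inequality a surface in the class $\delta$ has area at least $\|\delta\|$.

A surface is \emph{$\cJ$-holomorphic} if it is holomorphic for some $J\in\cJ$. We write a sum of such surfaces as $\Sigma_1+\dots+\Sigma_k$, where the $\Sigma_i$ are irreducible curves repeated according to multiplicity. Each $(X,J)$ is a K3 surface, so the adjunction formula applies to the class $\delta_i$ of $\Sigma_i$. Hence
\begin{equation}\label{eq:sum}
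\delta_i^2\ge-2\quad\text{for all }i,\qquad
\area(\Sigma_1+\dots+\Sigma_k)\ge\sum_i\|\delta_i\|.
\end{equation}
About area minimizers we use only that their area does not exceed that of any piecewise smooth cycle in the same integral class.

\section{\bf The Results}

Fix an integer $n\ge2$ and set
$$a=n\xi_1+\xi_2,\qquad b=\eta_1,\qquad \gamma=b-a.$$
These vectors are primitive, with $a^2=b^2=0$, $a\cdot b=n$ and $\gamma^2=-2n$. Let $T\subset L\otimes\R$ be the orthogonal complement of $a$ and $b$. It has signature $(2,18)$ and contains $\xi_2$. Every $\delta\in L$ can be written
\begin{equation}\label{eq:split}
\delta=xa+yb+\tau,\qquad x=\frac{\delta\cdot b}{n},\quad y=\frac{\delta\cdot a}{n},
\end{equation}
with $\tau$ in the discrete group $\Lambda=T\cap\frac1nL$. We note two facts.
\begin{enumerate}
\item[(a)] If $\tau=0$, then $x=\delta\cdot\eta_2$ and $y=\delta\cdot\xi_1$ are integers.
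\item[(b)] If $|\tau\cdot\xi_2|<1$, then $y$ is an integer. Indeed the integer $\delta\cdot\xi_2=\tau\cdot\xi_2$ must vanish, so $y=\delta\cdot\xi_1$.
\end{enumerate}
A positive two-plane $\Pi\subset T$ has negative definite complement in $T$. It splits each $\tau\in T$ as $\tau_++\tau_-$ with $\tau_+\in\Pi$, and we write $\tau^2=|\tau_+|^2-|\tau_-|^2$.

\begin{lem}\label{lem:period}
There is a positive two-plane $\Pi\subset T$ such that:
\begin{enumerate}
\item $|(\xi_2)_+|$ and $|(\xi_2)_-|$ are less than $1/(2\sqrt n)$;
\item $\tau_+\ne0$ for every nonzero $\tau\in\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
The vector $\zeta=\eta_2-\eta_1/n$ lies in $T$ and satisfies $\zeta^2=0$, $\zeta\cdot\xi_2=1$. For the plane spanned by $\xi_2+\varepsilon\zeta$ and $\xi_3+\eta_3$, where $\varepsilon>0$, we have $(\xi_2)_\pm=\frac12(\xi_2\pm\varepsilon\zeta)$ and $|(\xi_2)_\pm|^2=\varepsilon/2$. So (1) holds on a nonempty open set of planes. Condition (2) fails only on a countable union of nowhere dense closed sets.
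\end{proof}

Let $X$ be a marked K3 surface with period plane $\Pi$. By (2) and (a), its Picard lattice is $\Z a\oplus\Z b$. As $(xa+yb)^2=2nxy$ never equals $-2$ on this lattice, $X$ contains no smooth rational curve. By Theorem \ref{thm:cone}, after changing the sign of the marking if necessary, all the classes
$$\omega_t=\frac{a+tb}{n},\qquad t>0,$$
are K\"ahler. In particular $X$ is projective and $a$, $b$ are nef. Let $g_t$ be the hyperk\"ahler metric with K\"ahler class $\omega_t$. We have
$$\omega_t\cdot a=t,\qquad\omega_t\cdot b=1,\qquad\omega_t^2=2t/n.$$

\begin{lem}\label{lem:upper}
For every $t>0$ the class $\gamma$ contains a piecewise smooth cycle of $g_t$-area less than $1+t$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:pencil}, both $a$ and $b$ define elliptic fibrations. Let $f\colon X\to\CP^1$ be the one with fiber class $a$. Since $a$ and $b$ are nef, every curve has class $xa+yb$ with integers $x,y\ge0$. So the fibers of $f$ are reduced and irreducible, and $f$ has only finitely many critical points. Choose a smooth fiber $B$ of the other fibration that avoids them. The restriction of $f$ to $B$ is a map of degree $n$ from a torus to a sphere, so it has a critical point $p$. The fiber $A$ of $f$ through $p$ is smooth at $p$ and tangent to $B$ there. The cycle $B-A$ represents $\gamma$ and has area $1+t$.

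In suitable holomorphic coordinates centered at $p$,
$$A=\{w=0\},\qquad B=\{w=\phi(z)\},\qquad \phi(z)=O(|z|^2).$$
Remove the discs $|z|<r$ from $B$ and from $-A$, and join their boundaries by the annulus
$$\{(z,s\phi(z)):|z|=r,\ 0\le s\le1\}.$$
The change takes place in a ball, so it preserves the homology class. The discs have area at least a fixed positive multiple of $r^2$. The annulus has circumference $O(r)$ and width $O(r^2)$, hence area $O(r^3)$. For small $r$ the area has decreased.
\end{proof}

\begin{lem}\label{lem:lower}
Let $t$ be sufficiently small, and let $\|\cdot\|$ be the seminorm of $g_t$. If $\gamma=\delta_1+\dots+\delta_k$ with $\delta_i\in L$ and $\delta_i^2\ge-2$, then $\sum_i\|\delta_i\|\ge1+t$.
\end{lem}

\begin{proof}
Only finitely many $\tau\in\Lambda$ have both $|\tau_+|^2<n$ and $|\tau_-|^2<n$. By Lemma \ref{lem:period}(2) we can take $t$ so small that
\begin{equation}\label{eq:t}
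|\tau_+|^2\ge2nt\quad\text{for all of these except }\tau=0.
\end{equation}
For $\delta$ as in (\ref{eq:split}) we have $\delta^2=2nxy+|\tau_+|^2-|\tau_-|^2$, so (\ref{eq:norm}) can be written in two ways:
\begin{equation}\label{eq:two}
\|\delta\|^2=(y+tx)^2+\frac{2t}{n}|\tau_+|^2
=(y-tx)^2+\frac{2t}{n}\bigl(\delta^2+|\tau_-|^2\bigr).
\end{equation}

Suppose that $\sum_i\|\delta_i\|<1+t$. The linear function $y-tx$ takes the value $1+t$ on $\gamma$, so one of the summands, which we call $\delta$, satisfies $\|\delta\|<y-tx$. The first expression in (\ref{eq:two}) then gives $x<0<y$, and the second gives $|\tau_-|^2<2\le n$. Moreover, by the triangle inequality,
\begin{equation}\label{eq:tri}
\|\delta\|+\|\gamma-\delta\|<1+t.
\end{equation}
Put $c=\sqrt{2t/n}\,|\tau_+|$. The two terms on the left of (\ref{eq:tri}) are the lengths of the vectors $(\omega_t\cdot\delta,\,c)$ and $(\omega_t\cdot(\gamma-\delta),\,c)$ in $\R^2$, whose sum is $(1-t,\,2c)$. Hence $(1-t)^2+4c^2<(1+t)^2$, that is, $|\tau_+|^2<n/2$.

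Lemma \ref{lem:period}(1) now yields
$$|\tau\cdot\xi_2|\le|\tau_+|\,|(\xi_2)_+|+|\tau_-|\,|(\xi_2)_-|<1,$$
so $y\ge1$ by (b). From $\delta^2\ge-2$ we get
$$2n|x|y\le2+|\tau_+|^2<2+n/2<2n.$$
Thus $-1<x<0$, and $\tau\ne0$ by (a). Finally $\|\delta\|\ge y+tx>1-t$, so (\ref{eq:tri}) gives $c\le\|\gamma-\delta\|<2t$. This says that $|\tau_+|^2<2nt$, contrary to (\ref{eq:t}).
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $\gamma$ be the class $\alpha_1-\alpha_2$, or any other primitive class in $L$ with $\gamma^2\le-4$. There is a marked K3 surface with hyperk\"ahler metrics $g_t$, $t>0$, such that for all sufficiently small $t$ no $g_t$-area minimizer in $\gamma$ is a sum of $\cJ$-holomorphic surfaces.
\end{thm}

\begin{proof}
Write $\gamma^2=-2n$. By Theorem \ref{thm:orbit}, after a change of marking we may assume that $\gamma=b-a$. By (\ref{eq:sum}) and Lemma \ref{lem:lower}, every sum of $\cJ$-holomorphic surfaces in $\gamma$ has area at least $1+t$. By Lemma \ref{lem:upper}, a minimizer has smaller area.
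\end{proof}

\noindent{\bf Remark:} The bound $-4$ is sharp, for a reason already noted in [MW]. Given any hyperk\"ahler metric, a class $\gamma$ is of type $(1,1)$ for some $J\in\cJ$. If $\gamma\neq0$ and $\gamma^2\ge-2$, then $\gamma$ or $-\gamma$ is effective by Riemann--Roch. So $\gamma$ contains a curve holomorphic for $J$ or $-J$, and all its minimizers are holomorphic.

\section{\bf The Motivating Idea}

In Section 4 of [MW] the authors observe that a pair of $(-2)$-curves meeting non-orthogonally would lead to an example. The obstacle is that angles depend on the Ricci flat metric, which is not known explicitly, and this is why they pass to an orbifold limit.

There is, however, one angle that is independent of the metric, namely zero. A tangency requires intersection number at least two, and for two $(-2)$-curves this makes the square of the difference at most $-8$. Two elliptic curves with intersection number two give exactly $-4$. They also move in pencils, so a tangency occurs automatically. When $n=2$ our surface $X$ is a double cover of $\CP^1\times\CP^1$, and the two pencils are tangent along the ramification curve. The parameter $t$ is needed only for the arithmetic of Lemma \ref{lem:lower}, and no limit of metrics is taken.

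\section{\bf The Metrics of Micallef and Wolfson}

This section is not needed for Theorem \ref{thm:main}. We first recall the family used in [MW], which from now on is denoted by $g_t$.

Let $V$ be the positive three-space spanned by the $\xi_j+\eta_j$. The lattice $N=L\cap V^\perp$ is a negative definite root lattice. Its nineteen simple roots are those of the two copies of $-E_8$ together with the $\xi_j-\eta_j$. Take an orthonormal basis $u_1,u_2,u_3$ of $V$ with $u_2$ orthogonal to no nonzero rational vector of $V$. The period plane is spanned by $u_2$ and $u_3$, so the Picard lattice is $N$. For $0<t<1$ let $h_t\in N\otimes\R$ have product $t$ with $\alpha_0$, product $1$ with $\alpha_1,\alpha_2,\alpha_3$, and product $2$ with the other simple roots. Put $\omega_t=Ru_1+h_t$, where $R$ is a large constant.

After the marking is adjusted by a sign and an element of the Weyl group of $N$, the $\omega_t$ are K\"ahler classes and the simple roots are the classes of the smooth rational curves [H, Chapter 8]. Let $S_i$ be the curve in the class $\alpha_i$, and let $g_t$ be the hyperk\"ahler metric with K\"ahler class $\omega_t$. By [KT, Theorem 1] and [K, Theorem 21], as $t\to0$ the metrics $g_t$ converge smoothly on compact subsets of $X\setminus S_0$ to a K\"ahler orbifold metric $g_0$ on the surface obtained by contracting $S_0$.

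\begin{thm}[{[MW, Theorem 3.3]}]
Let $R$ be large and let $\alpha_1,\alpha_2,\alpha_3$ be suitably numbered. Then for all sufficiently small $t$ no $g_t$-area minimizer in $\alpha_1-\alpha_2$ is a sum of $\cJ$-holomorphic surfaces.
\end{thm}

\begin{proof}
We first show that such a sum has area at least $2$. Let $\delta\in L$ be nonzero with $\delta^2\ge-2$. Its components in $V$ and $V^\perp$ satisfy $|\delta_N|\le|\delta_V|+2$. If $C$ is a bound for $|h_t|$ on $0<t<1$, then (\ref{eq:norm}) gives
$$\|\delta\|\ge\sqrt{R^2-C^2}\,|\delta_V|-C(|\delta_V|+2).$$
A nonzero $\delta_V$ has $|\delta_V|^2\ge\frac12$, so for large $R$ it forces $\|\delta\|\ge2$. If $\delta_V=0$, then $\delta$ is a root of $N$, and its coefficients in the simple roots all have the same sign. So $\|\delta\|=|h_t\cdot\delta|\ge1$ unless $\delta=\pm\alpha_0$. Therefore a sum of area less than $2$ has at most one term whose class is not $\pm\alpha_0$. Such a sum cannot represent $\alpha_1-\alpha_2$, because $(\alpha_1-\alpha_2+k\alpha_0)^2=-4-2k^2<-2$ for all $k$.

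It remains to find a cycle of area less than $2$. Near the orbifold point use a chart $\C^2/\pm1$ in which the lift of $g_0$ is Euclidean at the origin. A neighborhood of $S_0$ is doubly covered by a neighborhood of the exceptional curve in the blow-up of $\C^2$. For $i=1,2,3$ the curve $S_i$ meets $S_0$ once, transversally, so it lifts to a smooth curve through $0\in\C^2$ that is invariant under $-1$. Parametrize this curve, as a graph over its tangent line, by an odd map $\phi_i(z)=zv_i+O(|z|^3)$ with $|v_i|=1$.

The Hermitian Gram matrix of three vectors in $\C^2$ is singular, so it is not strictly diagonally dominant. After renumbering and rotating the parameters we thus have $\langle v_1,v_2\rangle\ge\frac12$, and $d=|v_1-v_2|\le1$. Consider the ruled annulus
$$(1-s)\phi_1(z)+s\phi_2(z),\qquad|z|=r,\quad0\le s\le1.$$
Since $|(1-s)v_1+sv_2|^2=1-s(1-s)d^2\ge\frac34$, it misses the origin for small $r$. Its area is at most $(\kappa+o(1))r^2$, where
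$$\kappa=2\pi d\int_0^1\sqrt{1-s(1-s)d^2}\,ds<2\pi.$$
The two discs $\phi_1(|z|\le r)$ and $\phi_2(|z|\le r)$ have total area $(2\pi+o(1))r^2$. The discs and the annulus descend to the quotient, where their areas are halved.

Fix a small $r$ and replace the discs in $S_1-S_2$ by the annulus. This gives a two-sphere $S$ in $X\setminus S_0$. Its class is $\alpha_1-\alpha_2+k\alpha_0$ for some $k$, and $S\cdot S_0=0$ shows that $k=0$. By Fatou's lemma $S_1$ and $S_2$ each have $g_0$-area at most $1$, so $\area_{g_0}(S)<2$. Since $S$ is a compact subset of $X\setminus S_0$, we have $\area_{g_t}(S)<2$ for all small $t$.
\end{proof}

\begin{thebibliography}{LSVY}
\bibitem[BPV]{bpv} Barth, W., Peters, C. and Van de Ven, A.,
Compact Complex Surfaces, Springer-Verlag, Berlin 1984.
\bibitem[F]{f} Foscolo, L.,
ALF gravitational instantons and collapsing Ricci-flat metrics on the K3 surface,
J. Differential Geom. {\bf 112} (2019) 79--120.
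\bibitem[FT]{ft} Foscolo, L. and Trinca, F.,
Unstable minimal spheres with degree-1 Gauss lift in hyperk\"ahler 4-manifolds,
arXiv:2410.20396.
\bibitem[H]{h} Huybrechts, D.,
Lectures on K3 Surfaces, Cambridge University Press, 2016.
\bibitem[K]{k} Kobayashi, R.,
Moduli of Einstein metrics on a K3 surface and degeneration of type I,
Adv. Stud. Pure Math. {\bf 18-II} (1990) 257--311.
\bibitem[KT]{kt} Kobayashi, R. and Todorov, A.,
Polarized period map for generalized K3 surfaces and the moduli of Einstein metrics,
Tohoku Math. J. {\bf 39} (1987) 341--363.
\bibitem[L]{l} Lawlor, G.,
The angle criterion, Invent. Math. {\bf 95} (1989) 437--446.
\bibitem[LSVY]{lsvy} Long, C., Sheshmani, A., Vafa, C. and Yau, S.-T.,
Non-holomorphic cycles and non-BPS black branes, arXiv:2104.06420.
\bibitem[M]{m} Micallef, M.,
Stable minimal surfaces in Euclidean space,
J. Differential Geom. {\bf 19} (1984) 57--84.
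\bibitem[MW]{mw} Micallef, M. and Wolfson, J.,
Area minimizers in a K3 surface and holomorphicity,
Geom. Funct. Anal. {\bf 16} (2006) 437--452; arXiv:math/0505440.
\bibitem[Mo]{mo} Morgan, F.,
On the singular structure of two-dimensional area minimizing surfaces in $\R^n$,
Math. Ann. {\bf 261} (1982) 101--110.
\bibitem[Y]{y} Yau, S.-T.,
On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I,
Comm. Pure Appl. Math. {\bf 31} (1978) 339--411.
\bibitem[Z]{z} Zhu, X.,
A gluing construction of $D_k$ ALF gravitational instantons and existence of non-holomorphic minimal spheres,
arXiv:2407.20149.
\end{thebibliography}

\end{document}
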